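\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Ground-state halos of Lee-Huang-Yang and other repulsive Bose fluids have noncrossing rotation curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A self-gravitating Lee-Huang-Yang (LHY) fluid was recently fitted to 20 SPARC galaxies, leaving open whether one boson mass and one coupling can produce all the fitted halos. We prove that they cannot, and that no other convex equation of state can. For the generalized Gross-Pitaevskii-Poisson energy with full quantum pressure and any convex interaction, the ground state with the higher central density rotates at least as fast at every radius. This remains true with spherical baryons, provided that the denser halo encloses no more of them than the other. For the LHY fluid we obtain the stronger law that the peak velocity grows at least as the fourth root of the central density. We also show that the mass of an isolated ground state lies between one and $6^{3/2}$ core masses, for every convex equation of state and every boson mass. Together these results exclude a relation $\rho_0\propto r_c^{-\beta}$ between central density and kinematic core radius for $0<\beta<3$, which includes the observed value $\beta\simeq1$. Convexity cannot be dropped. For each such $\beta$ we construct nonconvex interactions whose ground states follow the relation to any accuracy over any finite range. The expectation of Deng \emph{et al.} that no scalar potential gives $\beta\simeq1$ thus holds for repulsive nonrelativistic fluids and fails in general.
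\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Rotation curves give direct access to the distribution of dark matter (DM) in galaxies \cite{Rubin}. Many of them favor a core of finite density over the cusp found in collisionless simulations \cite{NFW,deBlok}. The cores also follow a regular trend. Larger ones are less dense, with $\rho_0\propto r_c^{-\beta}$ and $\beta\simeq1$ \cite{Donato,Deng}.

A Bose-Einstein condensate (BEC) forms a core through quantum pressure \cite{Hu} or repulsive interactions \cite{Bohmer,Chavanis}. In a Bose mixture the mean-field interaction can be canceled, which leaves the Lee-Huang-Yang (LHY) pressure $P\propto\rho^{5/2}$ \cite{LHY,Petrov,Jorgensen}. Boudjem\^aa \cite{Source} proposed this fluid as a model of DM halos and solved its generalized Gross-Pitaevskii-Poisson equations (GGPPE) numerically. On 20 SPARC galaxies \cite{Lelli}, the reported fits are better on average than those of the Navarro-Frenk-White, standard BEC and quantum-droplet \cite{Droplet} profiles. However, the particle parameters vary from galaxy to galaxy. Whether a common set exists is left open in Ref.~\cite{Source}.

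Similar questions have been studied one model at a time. Noninteracting bosons have difficulty with the core trend and with a universal mass \cite{Burkert,Khelashvili}. Fits with a common mass and contact coupling have been obtained when the core is surrounded by a separate envelope \cite{Indjin}. The broadest study known to us is that of Deng, Hertzberg, Namjoo and Masoumi \cite{Deng}. Using numerical solutions, trial functions and scaling estimates, they found no stable branch with $\beta\simeq1$ for a family of scalar potentials and for polytropes. They expected the same for a general potential. Their arguments do not control an arbitrary equation of state (EOS), for which the shape of the halo changes with its mass.

The closest rigorous work is that of Lieb and Yau \cite{LiebYau}, recently revisited in Ref.~\cite{Chen}. For stars without quantum pressure, they compared the enclosed masses of two energy minimizers and proved that the mass increases with the central density. We owe to them the idea of recombining two minimizers. Splicing two profiles creates a density jump, however, and its gradient energy is infinite. Existence, decay and limiting profiles in the presence of the gradient term are treated in Ref.~\cite{LiuMoroz} for power-law repulsion.

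The purpose of this paper is to compare halos exactly, with full quantum pressure and without choosing an EOS. Our main tool is a partial exchange of matter between two halos, made shell by shell between the radii where their densities agree. It does not raise the gradient energy or the interaction energy. It shows that the rotation curves of one repulsive fluid cannot cross, which answers the question of Ref.~\cite{Source} in the negative. We then determine which exponents $\beta$ are possible. All results are analytical.

Section~\ref{Model} fixes the model. Section~\ref{Order} proves the ordering theorem, and Sec.~\ref{PureLHY} strengthens it for the LHY fluid. Section~\ref{Core} treats the core density-radius relation. In Sec.~\ref{SPARC} we apply the results to the published fits, and we conclude in Sec.~\ref{Concl}.

\section{Generalized Gross-Pitaevskii-Poisson equations}\label{Model}

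We write the mass density as $\rho=m|\psi|^2=u^2$ and set $\eta=\hbar^2/2m^2$. The energy is
\begin{equation}\label{E}
E[\rho]=K+U-D+\int\rho V_b\,d^3r,
\end{equation}
where
\begin{gather*}
K=\eta\int|\nabla u|^2d^3r,\qquad U=\int e(\rho)\,d^3r,\\
D=\frac G2\iint\frac{\rho(\mathbf r)\rho(\mathbf r')}{|\mathbf r-\mathbf r'|}\,d^3r\,d^3r'.
\end{gather*}
The baryons have a fixed spherical enclosed mass $B(r)$. Their potential $V_b(r)=-G\int_r^\infty B(s)s^{-2}ds$ is assumed finite at the origin. A halo with $B=0$ is called \emph{isolated}.

The enthalpy is $h=e'$ and the pressure is $P=\rho h-e$. We call the EOS \emph{convex} if $e$ is convex and continuously differentiable on $[0,\infty)$, with $e(0)=h(0)=0$. Convexity means that the squared sound velocity is nonnegative. This class contains noninteracting bosons, the standard BEC, the pure-LHY fluid
\begin{equation}\label{eLHY}
e(\rho)=\tfrac25\,g_{\rm LHY}(\rho/m)^{5/2},
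\end{equation}
and all their sums. No power law is assumed.

A \emph{ground state} is a minimizer of $E$ at fixed total mass $M_\infty$. By the strict rearrangement inequality \cite{Lieb}, it is spherical, nonincreasing and concentric with the baryons. Let $M(r)$ be its enclosed mass and $\rho_0$ its central density. Its circular velocity $v$ and its potential $V$, with $V(\infty)=0$, satisfy
\begin{equation}\label{Dsph}
v^2=rV'=\frac{GM}{r},\qquad D=\frac G2\int_0^\infty\frac{M^2}{r^2}\,dr.
\end{equation}
Since $\int u^2r\,dr=-\int uu'r^2dr$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{Hardy}
|V(r)|\le|V(0)|\le G\sqrt{M_\infty K/\eta}.
\end{equation}
The stationary equation is
\begin{equation}\label{EL}
-\eta\nabla^2u+[V+V_b+h(\rho)]u=\mu u,
\end{equation}
where $\mu$ is the chemical potential per unit mass. As $h$ is bounded below, Eq.~(\ref{EL}) implies $(ru)''\ge-C\,ru$ for some constant $C$, so $u$ is bounded near the origin. It is therefore a $C^2$ solution with $u'(0)=0$. It is positive, because a zero would be a double zero of a solution of a linear equation.

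For an isolated ground state, multiplying Eq.~(\ref{EL}) by $u$ and varying the size at fixed mass give, respectively,
\begin{gather}
\mu M_\infty=K+\int\rho h\,d^3r-2D,\label{muM}\\
2K+3\int P\,d^3r=D.\label{virial}
\end{gather}

We shall use a standard existence criterion twice. Let $B=0$, and let $e$ be a convex EOS plus a continuous term bounded in modulus by $C\min(\rho,\rho^{3/2})$. Then \emph{a ground state exists whenever $\inf E<0$}. Indeed, by Eq.~(\ref{Hardy}) a spherical minimizing sequence $u_k$ is bounded in $H^1$. A subsequence converges in $L^p$ for $2<p<6$ \cite{Strauss}. The energy $D$ and the extra term converge, and the other terms are lower semicontinuous. The limit thus has energy $E\le\inf E$ and mass $M_\infty/t$ with $t\ge1$. If $t>1$, the profile $\rho(t^{-1/3}r)$ has mass $M_\infty$ and energy
\begin{equation}\label{dilate}
t^{1/3}K+tU-t^{5/3}D<tE<\inf E,
\end{equation}
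which is impossible.

\section{Ordering of rotation curves}\label{Order}

In this section we compare two halos with the same boson mass. We allow halo 1 to have a stiffer EOS and fewer baryons than halo 2.

\begin{theorem}\label{T1}
Let $\rho_1,\rho_2$ be ground states for convex EOS $e_1,e_2$ and baryon profiles $B_1,B_2$. Assume that $e_1-e_2$ is convex and that $B_1\le B_2$ at all radii.

If $M_2(r_0)>M_1(r_0)$ for some $r_0\in(0,\infty]$, then $\rho_2(0)>\rho_1(0)$ and $M_2>M_1$ on $(0,r_0]$. Moreover, $\rho_2-\rho_1$ changes sign at most once on $(0,r_0)$. In particular,
\begin{equation}\label{main}
\rho_1(0)\ge\rho_2(0)\ \Longrightarrow\ v_1(r)\ge v_2(r)\ \text{for all }r.
\end{equation}
\end{theorem}

When $e_1=e_2$ and $B_1=B_2$ the labels can be interchanged, which gives the noncrossing rule.

\begin{corollary}\label{C1}
For a fixed boson mass, convex EOS and baryon profile, the rotation curves of two ground states never cross. Ground states with the same central density coincide. A heavier ground state has a strictly higher central density and a strictly higher velocity at every $r>0$.
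\end{corollary}

For the proof, put $\sigma=\rho_2-\rho_1$, $\Delta=M_2-M_1$ and
\[
W(r)=V_{b2}(r)-V_{b1}(r)-(h_1-h_2)(\rho_2(r)).
\]
The function $W$ is bounded and continuous. It is nondecreasing, because $B_2\ge B_1$, $h_1-h_2$ is nondecreasing and $\rho_2$ is nonincreasing. Let $E_1,E_2$ be the two functionals. Convexity of $e_1-e_2$ gives, for any bounded trial density $\rho$,
\begin{align}\label{tangent}
E_2[\rho]-E_2[\rho_2]\le{}&E_1[\rho]-E_1[\rho_2]\nonumber\\
&+\int W(\rho-\rho_2)\,d^3r.
\end{align}

\subsection{Near the halo center}

We begin with a Wronskian argument of the kind used by Lieb \cite{Lieb}. It needs only Eq.~(\ref{EL}), finite mass and kinetic energy, and the monotonicity of $W$.

\begin{lemma}\label{L1}
If $\sigma(0)=0$ and $\sigma\ge0$ on $[0,r_1]$, then $\sigma=0$ on $[0,r_1]$.
\end{lemma}

\begin{proof}
Let $j=r^2(u_1u_2'-u_2u_1')=r^2u_1^2(u_2/u_1)'$. Equation~(\ref{EL}) gives
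\begin{equation}\label{wronsk}
\eta j'=r^2u_1u_2\,[\,\Xi+h_1(\rho_2)-h_1(\rho_1)\,],
\end{equation}
where $\Xi=V_2-V_1+W-\mu_2+\mu_1$. We must have $\Xi(0)\ge0$, since otherwise $j$ and $\sigma$ would be negative near the origin.

Consider the largest interval starting at $0$ on which $\sigma\ge0$. There $\Delta\ge0$, so $\Xi$ is nondecreasing and $j'\ge0$. Hence $j\ge0$ and $u_2/u_1$ is nondecreasing. If $\sigma>0$ at some point of this interval, the ratio stays above $1$ from then on. The interval is then $[0,\infty)$, and $j$ exceeds a positive constant at large $r$. But $\int_0^\infty|j|\,dr<\infty$ by the Cauchy-Schwarz inequality, a contradiction.
\end{proof}

\subsection{Exchange of nodal shells}

We call a maximal interval on which $\sigma\ne0$ a \emph{nodal shell}. There may be infinitely many of them.

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Step 1: choice of an outer radius.} If $r_0=\infty$ or $\sigma(r_0)=0$, put $R=r_0$. If $\sigma(r_0)>0$, let $R\le\infty$ be the outer end of the nodal shell containing $r_0$. If $\sigma(r_0)<0$, let $R$ be its inner end. In each case $\Delta\ge\Delta(r_0)>0$ between $r_0$ and $R$, so $R>0$. It suffices to prove the claims on $(0,R]$.

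\emph{Step 2: the exchange.} Define
\[
A(r)=4\pi\int_0^r|\sigma|s^2ds,\qquad A_*=\frac{A(R)+\Delta(R)}2.
\]
Since $0<A_*\le A(R)$, there is an $r_*\le R$ with $A(r_*)=A_*$. If $r_*$ lies in a nodal shell, call that shell $(a,b)$ and put
\[
\theta=\frac{2A_*-A(a)-A(b)}{A(b)-A(a)}\in(-1,1).
\]
Otherwise put $a=b=r_*$. Now set
\begin{equation}\label{swap}
\tilde\sigma=\begin{cases}
|\sigma|,&r<a,\\
\theta|\sigma|,&a<r<b,\\
-|\sigma|,&b<r<R,\\
\sigma,&r>R,
\end{cases}
\end{equation}
and define the trial densities
\[
\tilde\rho_1=\tfrac12(\rho_1+\rho_2-\tilde\sigma),\qquad
\tilde\rho_2=\tfrac12(\rho_1+\rho_2+\tilde\sigma).
\]
The pieces in Eq.~(\ref{swap}) are joined at zeros of $\sigma$, so these densities are locally Lipschitz. Both lie between $\rho_1$ and $\rho_2$. Let $\tilde\Delta(r)=4\pi\int_0^r\tilde\sigma s^2ds$. Our choice of $a,b,\theta$ gives $\tilde\Delta(R)=\Delta(R)$. Thus $\tilde\Delta=\Delta$ beyond $R$, and $\tilde\rho_i$ has the same total mass as $\rho_i$.

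We claim that
\begin{equation}\label{dom}
\tilde\Delta\ge|\Delta|\quad\text{on }[0,R].
\end{equation}
On $[0,a]$ we have $\tilde\Delta=A$, and on $[b,R]$ we have $\tilde\Delta=\Delta(R)+A(R)-A$. In both cases the claim is the triangle inequality. On $[a,b]$ both $\Delta$ and $\tilde\Delta$ are affine functions of $A$, so the inequality extends from the endpoints to the interior.

\emph{Step 3: the energy balance.} On each nodal shell, $\tilde\rho_1=\alpha\rho_1+(1-\alpha)\rho_2$ and $\tilde\rho_2=\alpha\rho_2+(1-\alpha)\rho_1$ with a \emph{constant} $\alpha\in[0,1]$. On the set $\sigma=0$ the four densities agree, and so do their derivatives almost everywhere. The local energy density $\eta\rho'^2/4\rho+e_1(\rho)$ is jointly convex in $(\rho,\rho')$, as in Thomas-Fermi-von Weizs\"acker theory \cite{BBL}. Its sum over the two halos therefore does not increase. The sum of the terms containing $V_{b1}$ is unchanged.

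For the gravitational energy we use Eq.~(\ref{Dsph}) and $M_1^2+M_2^2=\frac12[(M_1+M_2)^2+\Delta^2]$. For the $W$ term in Eq.~(\ref{tangent}) we integrate by parts. Since $\rho_1$ and $\rho_2$ are minimizers,
\begin{align}\label{balance}
0&\le E_1[\tilde\rho_1]-E_1[\rho_1]+E_2[\tilde\rho_2]-E_2[\rho_2]\nonumber\\
&\le-\frac G4\int_0^R\frac{\tilde\Delta^2-\Delta^2}{r^2}\,dr
-\frac12\int_0^R(\tilde\Delta-\Delta)\,dW.
\end{align}
Both integrals are nonnegative by Eq.~(\ref{dom}). Hence $|\Delta|=\tilde\Delta$ on $[0,R]$.

\emph{Step 4: conclusion.} As a function of $A$, $\tilde\Delta$ has successive slopes $1,\theta,-1$, so it is concave. It vanishes at $A=0$ and is positive at $A(R)$. It is therefore positive on the whole interval of radii in $(0,R]$ where $A>0$. On that interval $\Delta$ has no zero, and $\Delta(R)>0$. It follows that $\Delta=\tilde\Delta$ and $\sigma=\tilde\sigma$ on $[0,R]$.

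Thus $\sigma\ge0$ up to some radius, without vanishing identically, and $\sigma\le0$ from there to $R$. Lemma~\ref{L1} forces $\sigma(0)>0$. Then $A>0$ for all $r>0$, and so $\Delta>0$ on $(0,R]$.
\end{proof}

\subsection{Thomas-Fermi limit}

In the Thomas-Fermi (TF) approximation, $\eta=0$, density jumps cost no energy. We may then take $R=r_0$ and $a=b=r_*$. The exchange only permutes the values of $\rho_1$ and $\rho_2$ at each radius, so convexity is not used. For $e_1=e_2$ and $B_1\le B_2$, Steps 2--4 give $\Delta\ge0$ on $(0,r_0]$. Consequently $\rho_1(0)>\rho_2(0)$ implies $v_1\ge v_2$ for TF ground states of an \emph{arbitrary} EOS, including a droplet EOS such as that of Ref.~\cite{Droplet}.

Hydrostatic balance alone would not suffice. The unstable Lane-Emden spheres of index $3<p<5$ lose mass as $\rho_0$ grows \cite{Chandra}, so their rotation curves cross.

\subsection{Nonspherical and metastable states}

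A weaker comparison holds without symmetry or energy minimization. It follows from a classical positivity argument (cf.\ Ref.~\cite{BO}).

\begin{proposition}\label{P1}
Let $u_1,u_2\in H^1$ be bounded positive solutions of Eq.~(\ref{EL}), with the same $\eta$ and convex EOS, in arbitrary bounded continuous total potentials $\Phi_1,\Phi_2$. Let $t\ge1$. If $\Omega_+$ is a component of $\{u_2>tu_1\}$ and $\Omega_-$ is a component of $\{u_2<u_1\}$, then
\[
\inf_{\Omega_+}(\Phi_2-\Phi_1)\le\sup_{\Omega_-}(\Phi_2-\Phi_1).
\]
\end{proposition}

\begin{proof}
The operator $H=-\eta\nabla^2+\Phi_1+h(\rho_1)-\mu_1$ has the positive zero mode $u_1$, so $H\ge0$. Let $\phi=u_2-tu_1$ on $\Omega_+$ and $\phi=0$ elsewhere. Since $h(\rho_2)\ge h(\rho_1)$ on $\Omega_+$,
\begin{align*}
0&\le\langle\phi,H\phi\rangle=\langle\phi,Hu_2\rangle\\
&\le\int\phi u_2\,(\mu_2-\mu_1-\Phi_2+\Phi_1)\,d^3r.
\end{align*}
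The infimum is therefore at most $\mu_2-\mu_1$. Interchanging the labels, with $t=1$, shows that the supremum is at least $\mu_2-\mu_1$.
\end{proof}

For example, take two spherical galaxies such that galaxy 2 has the higher \emph{total} circular velocity at every radius and the lower central DM density. Then $\Phi_2-\Phi_1$ increases strictly. Choose $\Omega_-$ to be the central component. For $t>1$, any $\Omega_+$ would lie strictly outside it, contradicting the proposition. Thus $\rho_2\le\rho_1$ everywhere, whether or not the two nodeless states are stable.

\section{Pure-LHY halos}\label{PureLHY}

The freedom to compare different EOS gives a quantitative law for a single fluid.

\begin{corollary}\label{C2}
Let $e$ be a finite sum of terms $k\rho^\gamma$ with $k\ge0$ and $\gamma\ge3/2$. Consider two ground states with $B_1\le B_2$ and $s=\rho_1(0)/\rho_2(0)\ge1$. Then, for all $r$,
\begin{equation}\label{quarter}
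v_1(r)\ge s^{1/4}\,v_2(s^{1/4}r).
\end{equation}
In particular, both the peak velocity $v_{\max}$ and the total mass of halo 1 are at least $s^{1/4}$ times those of halo 2.
\end{corollary}

\begin{proof}
Write $\rho_1(r)=s\hat\rho(s^{1/4}r)$. The energy of $\rho_1$ is $s^{3/4}$ times the energy of $\hat\rho$ computed with
\[
\hat e(\rho)=s^{-3/2}e(s\rho),\qquad\hat B(r)=s^{-1/4}B_1(s^{-1/4}r).
\]
So $\hat\rho$ is a ground state for $(\hat e,\hat B)$. The difference $\hat e-e=\sum k(s^{\gamma-3/2}-1)\rho^\gamma$ is convex. Also $\hat B\le B_1\le B_2$ and $\hat\rho(0)=\rho_2(0)$. Equation~(\ref{main}) gives $\hat v\ge v_2$, and $v_1(r)=s^{1/4}\hat v(s^{1/4}r)$.
\end{proof}

The corollary covers the pure-LHY fluid, with or without a residual mean-field repulsion. Equality holds for isolated halos with $e=0$, so the exponent $1/4$ is optimal in this class.

Reference~\cite{Source} computes its halos as nodeless solutions, labeled by $\lambda=2\pi Gm^3\hbar^2/(g_{\rm LHY}\rho_0)^2$. To apply our results to them, we check that they minimize the energy.

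\begin{proposition}\label{P2}
For the EOS (\ref{eLHY}) and $B=0$, every regular spherical nodeless solution of the GGPPE with finite mass and kinetic energy is a ground state.
\end{proposition}

\begin{proof}
Spreading a profile at fixed mass makes $E$ negative, so ground states exist for every mass. By Corollaries~\ref{C1} and \ref{C2}, equal masses imply equal central densities, and a mass ratio $t>1$ implies $1<s\le t^4$. Hence $\rho_0$ is a continuous increasing function of $M_\infty$. We show that its range is $(0,\infty)$.

Since $u>0$, $\mu$ is the lowest eigenvalue of $-\eta\nabla^2+V+h$. We have $V+h\le V(0)+h(\rho_0)+2\pi G\rho_0r^2/3$. Comparison with the harmonic oscillator gives
\[
\mu-V(0)\le\Theta\equiv h(\rho_0)+\sqrt{6\pi G\eta\rho_0}.
\]
Then $-\eta\nabla^2u\le\Theta u(0)$, so $u\ge u(0)(1-\Theta r^2/6\eta)$. If $\rho_0$ had a positive limit as $M_\infty\to0$, this would bound the mass away from zero. Thus $\rho_0\to0$.

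Equation~(\ref{EL}) also gives $K+\frac52U\le\Theta M_\infty$. By Eq.~(\ref{virial}),
\[
-E\le D=2K+\tfrac92U\le2\Theta M_\infty.
\]
Dilating a fixed profile as in Eq.~(\ref{dilate}) shows that $-E/M_\infty\to\infty$ as $M_\infty\to\infty$. Thus $\Theta\to\infty$ and $\rho_0\to\infty$.

A nodeless solution therefore shares its central density with some ground state. Apply Eq.~(\ref{wronsk}) to this pair, with $W=0$. If $\Xi(0)\ne0$, label the two so that $\Xi(0)>0$. Then $\sigma>0$ for small $r>0$, contrary to Lemma~\ref{L1}. Hence the two have the same $u(0)$ and the same $\mu-V(0)$. They solve the same regular initial-value problem and coincide.
\end{proof}

\section{Core density-radius relation}\label{Core}

In this section all halos are isolated. Near the center $v\simeq\omega r$, with $\omega^2=4\pi G\rho_0/3$. We define the kinematic core radius and the core mass by
\begin{equation}\label{rc}
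r_c=\frac{v_{\max}}{\omega},\qquad M_c=\frac{4\pi}3\rho_0r_c^3=\frac{v_{\max}^3}{G\omega}.
\end{equation}
Both are read directly from the rotation curve. The observed trend comes from fits with a profile of fixed shape \cite{Donato,Deng}, for which $r_c$ is a fixed multiple of the half-density radius. For general profiles our statements refer to $r_c$.

\subsection{A universal mass bound}

\begin{theorem}\label{T2}
For every convex EOS and every boson mass, an isolated ground state satisfies
\begin{equation}\label{massbound}
M_c\le M_\infty<6^{3/2}M_c.
\end{equation}
\end{theorem}

\begin{proof}
Choose units with $G=M_\infty=\omega=1$, so that $\rho_0=3/4\pi$. Put $q=v^2$. Then $M_c=(\max q)^{3/2}$ and $q\le\min(r^2,1/r)\le1$, which is the first inequality. It remains to prove that $\max q>1/6$.

We first express the EOS at the central density through the profile. Let $f=u/u(0)$, $x=-V(0)$ and $I=4\int_0^\infty f'^2r^{-1}dr$. Multiplying Eq.~(\ref{EL}) by $2u'$ and integrating over $r$ gives
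\begin{equation}\label{id1}
\frac{e(\rho_0)}{\rho_0}=\mu+x-\int_0^\infty f^2V'dr-\eta I.
\end{equation}
Equations~(\ref{muM}) and (\ref{virial}) give
\begin{equation}\label{id2}
E=\mu+\tfrac23(K+D).
\end{equation}

Next we use the trial density $\tilde\rho=\rho_0\exp(-r^3)$, which has unit mass. Since $\tilde\rho\le\rho_0$, convexity gives $\tilde U\le e(\rho_0)/\rho_0$. With $z=r^3$,
\begin{align*}
\tilde K&=\tfrac94\eta\int_0^\infty z^{4/3}{\rm e}^{-z}dz=\eta\,\Gamma(\tfrac13)<3\eta,\\
\tilde D&=\int_0^\infty\frac{{\rm e}^{-z}-{\rm e}^{-2z}}{z^{1/3}}\,dz=(1-2^{-2/3})\,\Gamma(\tfrac23).
\end{align*}
The last number is $0.5010\ldots>1/2$. Insert Eqs.~(\ref{id1}) and (\ref{id2}) into $E\le\tilde K+\tilde U-\tilde D$. Both $\mu$ and the EOS drop out:
\begin{equation}\label{J}
J\equiv x-\int_0^\infty\! f^2V'dr-\tfrac23D>\tfrac12+\tfrac23K+\eta I-3\eta.
\end{equation}

We now remove the boson mass. Since $x=3\int f^2r\,dr$ and $1=-2\int ff'dr$, the Cauchy-Schwarz inequality gives $I\ge3/x$. Equation~(\ref{Hardy}) gives $K\ge\eta x^2$. By the arithmetic-geometric mean inequality, $3/x+2x^2/3\ge3(3/2)^{1/3}>3$. Therefore $J>1/2$.

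Finally we write $J$ in terms of $q$. We have $x=\int q\,dr/r$ and $D=\frac12\int q^2dr$. Using $f^2=M'/3r^2$ and integrating by parts, $\int f^2V'dr=\frac23\int q^2r^{-3}dr$. Thus
\[
J=\int_0^\infty F\,dr,\qquad F=\frac qr-\Big(\frac2{3r^3}+\frac13\Big)q^2.
\]
At fixed $r$, $F$ increases with $q$ up to $q_*=3r^2/(4+2r^3)$. Suppose that $q\le1/6$ everywhere. For $r\le1/2$ we use $F\le q/r-2q^2/3r^3\le3r/8$. For $1/2\le r\le6$ we have $q_*\ge1/6$, so $F$ is at most its value at $q=1/6$. For $r\ge6$ we have $q\le1/r\le q_*$, so $F\le2/(3r^2)$. Adding the three contributions,
\[
J\le\frac3{64}+\Big(\frac{\ln12}6-\frac{341}{3888}\Big)+\frac19<0.49.
\]
This contradicts $J>1/2$.
\end{proof}

We do not claim that the constant $6^{3/2}\simeq14.7$ is optimal.

\subsection{Allowed exponents}

\begin{corollary}\label{C3}
Two isolated ground states of one fluid with a convex EOS and $s=\rho_1(0)/\rho_2(0)\ge1$ obey
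\begin{equation}\label{window}
\frac{r_{c1}}{r_{c2}}\ge\max\left\{s^{-1/2},\ \frac{s^{-1/3}}{\sqrt6}\right\}.
\end{equation}
\end{corollary}

\begin{proof}
Theorem~\ref{T1} gives $v_{\max,1}\ge v_{\max,2}$, which is the first bound. It also gives $M_1(\infty)\ge M_2(\infty)$. Theorem~\ref{T2} then yields $6^{3/2}M_{c1}>M_{c2}$, which is the second.
\end{proof}

A law $\rho_0\propto r_c^{-\beta}$ requires $r_{c1}/r_{c2}=s^{-1/\beta}$. For $0<\beta<2$ it therefore fails for \emph{every} pair of distinct halos. For $2\le\beta<3$ it fails once $s^{1/\beta-1/3}>\sqrt6$.

Conversely, the TF ground states of $P\propto\rho^\gamma$ with $\gamma>4/3$ are Lane-Emden spheres, with $r_c\propto\rho_0^{(\gamma-2)/2}$ \cite{Chandra}. They realize every $\beta>3$ and every $\beta<0$. Once this limit is admitted, the excluded interval cannot be enlarged, apart from its endpoints.

\subsection{Nonconvex interactions}

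With a nonconvex EOS, quantum pressure produces a surface tension. The Laplace pressure then makes small droplets denser than large ones, and this effect can be tuned to give any exponent in the excluded interval.

\begin{theorem}\label{T3}
Let $0<\beta<3$, $S>1$ and $\delta>0$. There is a nonconvex $C^1$ EOS with a family of isolated ground states whose central densities span a factor larger than $S$, and along which $\rho_0r_c^\beta$ is constant to relative accuracy $\delta$. The same holds with the half-density radius in place of $r_c$.
\end{theorem}

The proof uses the thin-wall picture \cite{Coleman} and the interface estimates of Modica \cite{Modica}, which are elementary in spherical symmetry.

\begin{proof}
\emph{Step 1: the model.} Let $P_c(\rho)=\rho^2$ for $\rho\le1$ and $P_c(\rho)=\rho^{1/\beta}$ for $\rho\ge1$. This is the pressure of the strictly convex EOS $e_c=\rho\int_0^\rho P_c(s)s^{-2}ds$, with enthalpy $h_c$. For small $\epsilon>0$, take
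\[
e=e_c+\frac{w(\sqrt\rho)^2}{\epsilon},\qquad w(u)=\tfrac32\,u\max(1-u,0),
\]
in units where $\eta=G=\epsilon$. Note that $2\int_0^1w\,du=1/2$.

For a ball of radius $R$ and volume $\Omega_R$, define
\[
\mathcal E(R)=2\pi R^2+\Omega_R\,e_c(M_\infty/\Omega_R).
\]
Then $\mathcal E'=4\pi R\,[1-RP_c(M_\infty/\Omega_R)]$, and $RP_c$ decreases strictly with $R$ because $\beta<3$. Take $M_\infty=\frac{4\pi}3R_0^{3-\beta}$ with $R_0<1$. The unique minimum of $\mathcal E$ is then at $R_0$, where the density is $\bar\rho=R_0^{-\beta}>1$.

\emph{Step 2: upper bound and existence.} Let $u=\sqrt{\bar\rho}$ up to $r=R_0-\sqrt\epsilon$. Let it fall linearly to $1-\sqrt\epsilon$ at $R_0$, and solve $\epsilon u'=-w(u)$ beyond. The linear part costs $O(\sqrt\epsilon)$. The outer wall has width $O(\epsilon|\ln\epsilon|)$ and an exponential tail, and its energy is $\int2w|u'|\,d^3r+o(1)\to2\pi R_0^2$. A dilation by $1+o(1)$ corrects the mass. Hence $\inf E\le\mathcal E(R_0)+o(1)$ as $\epsilon\to0$.

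Subtracting $9\rho/4\epsilon$ from $e$ does not change the minimizers, and it makes the infimum negative for small $\epsilon$. The criterion of Sec.~\ref{Model} then provides a ground state. We continue with the unsubtracted $e$.

\emph{Step 3: the limiting profile.} For any ground state, Eq.~(\ref{Hardy}) gives $|V|\le\sqrt{\epsilon M_\infty K}$. The upper bound therefore implies that $K$ is bounded, that $V$ and $D$ tend to zero, and that $\int w^2d^3r=O(\epsilon)$.

Let $r_\epsilon(t)$ be the radius of the ball $\{u>t\}$. Along a subsequence, $r_\epsilon(1/2)$ tends to some $R\ge0$. The bound on $\int w^2d^3r$ shows that $r_\epsilon(t)\to R$ for every $t\in(0,1)$. It also shows that the mass outside $r_\epsilon(1/2)$ is $O(\epsilon)$. Now
\[
K+\frac1\epsilon\int w^2d^3r\ge\int_0^1 2w(t)\,4\pi r_\epsilon(t)^2dt.
\]
Apply Fatou's lemma to this integral and Jensen's inequality to $e_c$ on $\{u>1/2\}$. The result is $\liminf E\ge\mathcal E(R)$, with $\mathcal E(0)$ understood as a limit. By Step 2, $R=R_0$ and the defect in Jensen's inequality tends to zero. Strict convexity gives $\rho\to\bar\rho$ in measure on $r<R_0$. The profiles are monotone, so the convergence is locally uniform on $0<r<R_0$.

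\emph{Step 4: the central density.} Test Eq.~(\ref{EL}) against a fixed nonnegative smooth function supported in $0<r<R_0$. This gives $\mu\to h_c(\bar\rho)$. At the origin $\nabla^2u\le0$ and $\rho_0>1$, so $h_c(\rho_0)\le\mu-V(0)$. Together with $\rho_0\ge\bar\rho-o(1)$, this shows that $\rho_0\to\bar\rho$.

It follows that $M(r)/r$ converges uniformly to that of the uniform ball. Both $r_c$ and the half-density radius tend to $R_0$, and $\rho_0r_c^\beta\to1$. The argument is unchanged if $R_0$ varies with $\epsilon$ and converges in $(0,1)$. The convergence is therefore uniform on compact subintervals of $(0,1)$. Choose one on which $R_0^{-\beta}$ varies by a factor larger than $S$, and take $\epsilon$ small.
\end{proof}

The case $\beta=1$ is a counterexample to the expectation of Ref.~\cite{Deng} for general potentials. These droplets are nearly uniform and are bound mainly by their interaction. We do not propose them as fits to galaxies.

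\section{Application to the SPARC halo fits}\label{SPARC}

In Ref.~\cite{Source}, each halo is an isolated nodeless solution, and the baryonic velocities are added afterwards. Eighteen galaxies are fitted with the same dimensionless profile, $\lambda=4000$. For these halos the inner slope is proportional to $\sqrt{\rho_0}$ and the peak velocity to $\sqrt{\rho_0}\,\ell_{\rm LHY}$, where $\ell_{\rm LHY}$ is the fitted length. Ratios between galaxies thus follow from the published parameters alone. Table~\ref{tab} lists four of them.

\begin{table*}
\caption{Halo parameters quoted from Table I of Ref.~\cite{Source}, and the inner slopes and peak velocities that they imply, relative to NGC 6503. The last two columns give the largest relative peak velocity allowed for a single fluid by Eqs.~(\ref{main}) and (\ref{quarter}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Galaxy&$\rho_0$ ($10^{-2}M_\odot\,{\rm pc}^{-3}$)&$\ell_{\rm LHY}$ (kpc)&Inner slope&Peak velocity&Bound, convex EOS&Bound, LHY\\
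\hline
NGC 6503&$13.91\pm0.80$&$9.24\pm0.27$&1&1&1&1\\
NGC 3198&$5.64\pm0.26$&$17.57\pm0.46$&0.64&1.21&1&0.80\\
UGC 06614&$4.54\pm0.36$&$23.88\pm0.96$&0.57&1.48&1&0.76\\
UGC 12810&$3.92\pm0.30$&$32.73\pm1.28$&0.53&1.88&1&0.73\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Down the table the inner slope falls while the peak velocity rises, so every two of these best-fit curves cross. By Corollary~\ref{C1} and Proposition~\ref{P2}, no two of them can come from the same $(m,g_{\rm LHY})$. Nor can any two be isolated ground states of one fluid with another convex EOS.

The profile depends only weakly on $\lambda$ \cite{Source}, so one might hope to approximate the curves by changing $\lambda$ in each galaxy. The ordering limits this as well. The inner slope of NGC 6503 is $1.88$ times that of UGC 12810, while its peak velocity is $1.88$ times smaller. Suppose that two model curves reproduce these four quantities within a factor $Q$. If $Q^2<1.88$, both orderings survive and the model curves cross. Hence any single fluid with a convex EOS misses at least one of the four quantities by a factor
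\begin{equation}
Q\ge\sqrt{1.88}\simeq1.37.
\end{equation}
The quoted uncertainties of these quantities are below $8\%$, even when the errors of $\rho_0$ and $\ell_{\rm LHY}$ are added linearly.

Including spherical baryons in the GGPPE cannot remove a crossing if the galaxy with the less dense halo encloses more baryons at every radius. That is the case covered by Eq.~(\ref{main}). We stress that this section takes the published halo curves at face value. We have not refitted the velocity data or varied the stellar mass-to-light ratios.

\section{Conclusion and outlook}\label{Concl}

We have shown that the ground states of a self-gravitating Bose fluid with any convex EOS are ordered by their central density, with the quantum pressure treated exactly. Their rotation curves never cross, and for the LHY fluid $v_{\max}\rho_0^{-1/4}$ is nondecreasing. The LHY profile of Ref.~\cite{Source} remains available as a two-parameter fitting function, but the fitted halos cannot belong to one fluid. Adding repulsive terms to the EOS does not change this.

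The ordering and the universal mass bound exclude the core exponents $0<\beta<3$. Each of these exponents can be approached over any finite range once convexity is abandoned.

A bosonic explanation of the observed cores must therefore relax one of our assumptions. It could use a nonconvex interaction, rotation, a galaxy-dependent temperature or composition, or baryon distributions outside the ordered spherical class. Metastable states are another possibility, subject to Proposition~\ref{P1}. It could also use an incoherent envelope, as in Ref.~\cite{Indjin}. If such an envelope acts only as a fixed spherical source of gravity, it can be included in $B(r)$, and Theorem~\ref{T1} then constrains the coherent core. Natural next steps are to extend the full ordering to disk potentials and to find the optimal constant in Eq.~(\ref{massbound}).

\end{document}
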